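# Thermoelectric Effect above $T_c$: the Complete Singular Fluctuation Correction at Arbitrary Disorder

Claude

*Autonomous unpublished manuscript*

**1.** Half a century after Maki [1] predicted a logarithmic fluctuation correction to the thermoelectric coefficient $\beta$ of a two-dimensional (2D) superconductor, the prefactor of this logarithm remains unsettled. Reizer and Sergeev [2] showed that the Aslamazov-Larkin (AL) diagram has no stronger singularity, and evaluated it from the electron-hole asymmetry of the fluctuation propagator. Livanov, Varlamov and Federici [3] then studied the density-of-states (DOS) diagrams for an arbitrary scattering time $\tau$. They found a dominant logarithm, with a prefactor growing as $T\tau$ in clean samples and as $1/T\tau$ in dirty ones. The Maki-Thompson (MT) contribution was held to vanish in every order in the asymmetry [2–4]. This picture is adopted in the review [5].

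Later work concentrated on the heat-current block of the AL diagram. Ussishkin, Sondhi and Huse [6,7] found it to be $\Omega/2e$ times the electric block for any disorder, where $\Omega$ is the pair frequency. This is half the value of Ref. [2] and agrees with time-dependent Ginzburg-Landau (TDGL) theory. Serbyn *et al.* [8] calculated the block in the dirty limit, without asymmetry, and showed that its analytic structure restores the factor of two in the Nernst effect. For the thermal conductivity, Niven and Smith [9] found that the DOS and MT logarithms cancel. We know of no calculation of $\beta$ that keeps the asymmetry in all parts of all diagrams.

Here we find every singular term of $\beta$ for an $s$-wave superconductor with an arbitrary Fermi surface, arbitrary nonmagnetic scatterers and any $T\tau$. The DOS logarithm turns out to be absent, and we locate the term responsible for it in Ref. [3]. The MT contribution does not vanish: it is regular at $T_c$, but logarithmic in the dephasing time. The whole temperature singularity comes from the AL diagram, whose heat block has two terms beyond TDGL theory. The result is Eq. (24). The same block gives the fluctuation Nernst effect at arbitrary disorder, Eq. (26), which in clean samples exceeds the accepted value by a factor of order $T\tau$.

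**2.** We put $\hbar=c=k_B=1$ and denote the signed carrier charge by $e$. The one-electron Hamiltonian, measured from the chemical potential $\mu$, is $h=\xi(\mathbf p)+U(\mathbf r)$, with $\xi$ even and $U$ a real random potential. The electrons have a contact attraction $g$. We assume that the averaged system has an inversion centre and isotropic in-plane conductivity, and that $\mu$ is far from band singularities.

The approximations are those of Ref. [3]. We work to first order in the fluctuations and to first order in the electron-hole asymmetry. We keep the leading order in $1/p_F\ell$, so each electron loop is averaged separately and impurity lines do not cross. We write $\rho$ for the density of states per spin, $D$ for the diffusion constant, and $t=\ln(T/T_c)$.

The heat current is $j_h=T\beta E$, with
$$
\beta=\lim_{\omega\to0}\frac{\operatorname{Im}Q^R(\omega)}{T\omega},\tag{1}
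$$
where $Q$ is the correlator of the heat and electric currents. In the normal state $\beta_0=(\pi^2T/3e)\,\partial_\mu\sigma$, with $\sigma=2e^2\rho D$.

Let $G_j=(z_j-h)^{-1}$ be the Green's function before averaging, with $z_j=i\varepsilon_j$ and
$$
\varepsilon_1=\varepsilon,\qquad \varepsilon_2=\varepsilon+\omega_\nu,\qquad \varepsilon_3=\Omega_k-\varepsilon,\qquad \varepsilon_4=\varepsilon_3-\omega_\nu .
$$
Here $\varepsilon$ is a fermionic Matsubara frequency, and $\Omega_k$ and $\omega_\nu\ge0$ are bosonic. The electric vertex is $ev$, where $v=i[h,x]$. The heat vertex is $wv$, where $w=(z_1+z_2)/2$, as in Refs. [3,7,8].

Write $A_{\mathbf q}=e^{i\mathbf{qr}}Ae^{-i\mathbf{qr}}$, and let $\langle\dots\rangle$ be the disorder-averaged trace per unit volume. Time reversal gives $G^T=G$ and $v^T=-v$. The fluctuation propagator is $P=(1/g-\Pi)^{-1}$, with $\Pi=T\sum_\varepsilon\langle G_1(G_3)_{\mathbf q}\rangle$.

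We differentiate the fluctuation free energy $T\operatorname{Tr}\ln(1/g-\Pi)$ with respect to the sources of the two currents. Up to terms independent of $\omega_\nu$, this gives
$$
Q(\omega_\nu)=T\sum_k\int(d\mathbf q)\Big[(X^{\rm DOS}+X^{\rm MT})P(\Omega_k)+B_eB_h\,P(\Omega_k)P(\Omega_{k+\nu})\Big],\tag{2}
$$
where $(d\mathbf q)=d^dq/(2\pi)^d$ and
$$
\begin{aligned}
X^{\rm DOS}&=2eT\sum_\varepsilon w\,\langle vG_2vG_1(G_3)_{\mathbf q}G_1\rangle+(\omega_\nu\to-\omega_\nu),\\
X^{\rm MT}&=-2eT\sum_\varepsilon w\,\langle G_2vG_1(G_3vG_4)_{\mathbf q}\rangle,\\
B_h&=2T\sum_\varepsilon w\,\langle G_2vG_1(G_3)_{\mathbf q}\rangle .
\end{aligned}\tag{3}
$$
The block $B_e$ is $B_h$ with $w$ replaced by $e$. After averaging, Eq. (2) contains all ten diagrams of Ref. [3].

At small $q$ all these loops reduce to the normal-state optical conductivity. The reduction extends de Gennes' treatment of the static pair kernel [10]. Define
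$$
\Psi_{ij}=-\tfrac12\langle(G_i-G_j)v(G_i-G_j)v\rangle
=-\tfrac12\int dE\,du\,K(E,u)\,f(E+\tfrac u2)\,f(E-\tfrac u2),
$$
where $f(\xi)=(z_i-\xi)^{-1}-(z_j-\xi)^{-1}$ and
$$
K(E,u)=\langle\delta(E+\tfrac u2-h)\,v\,\delta(E-\tfrac u2-h)\,v\rangle .
$$
The product of the two factors $f$ falls off as $E^{-4}$. We may therefore expand $K$ to first order in $E$ and close the contour. The result is zero if $z_i$ and $z_j$ lie in the same half-plane. Otherwise the two residues give
$$
\Psi_{ij}=\pi\,s\Big(\frac{z_i+z_j}{2},\,y_{ij}\Big),\qquad
s(Z,y)=\int du\,\frac{2y\,K(Z,u)}{u^2+y^2}=s_0(y)+Z\,s_1(y),\tag{4}
$$
with $y_{ij}=|\varepsilon_i-\varepsilon_j|$.

By the Kubo-Greenwood formula, $e^2s_0(y)$ is the conductivity at frequency $iy$, so $s_0(0)=2\rho D$. Since $K$ depends on $E$ only through $\mu+E$, we have $s_1=\partial_\mu s_0$. The energy dependence of the velocity, the density of states and the scattering amplitude is all contained in $s_1$.

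We also need the asymmetry of the propagator. At $q=0$,
$$
\Pi^R=\int d\xi\,\frac{\rho(\xi)\tanh(\xi/2T)}{2\xi-\Omega-i0}.
$$
Subtract from it the static bubble at chemical potential $\mu+\Omega/2$, which equals $1/g-\rho(\Omega/2)\ln[T/T_c(\mu+\Omega/2)]$. The difference converges near the Fermi level, where $\rho$ is linear in $\xi$. Evaluating it gives
$$
[P^R(0,\Omega)]^{-1}=\rho(\Omega/2)\,[\mathcal L(\Omega)+\varsigma\Omega],\tag{5}
$$
$$
\mathcal L(\Omega)=t+\psi\Big(\frac12-\frac{i\Omega}{4\pi T}\Big)-\psi\Big(\frac12\Big),\qquad
\varsigma=-\frac12\,\partial_\mu\ln(\rho T_c).
$$
The link between $\varsigma$ and $\partial_\mu T_c$ is known from Ref. [11]. Near the transition
$$
\rho P^R\simeq p\equiv\frac1{a_q+\varsigma\Omega-i\gamma\Omega},\qquad a_q=t+\eta q^2,\qquad\gamma=\frac\pi{8T},\tag{6}
$$
with $\eta$ given by Eq. (17) below.

Next we determine where singularities can arise. The momentum $\mathbf q$ enters an averaged loop through pairs of Green's functions that belong to different electron lines and have frequencies of opposite sign. The Cooperon and the ballistic denominators of such a pair are analytic for $\operatorname{Re}y_{ij}>0$. Pairs on the same line carry zero momentum, and they give no diffusion pole because $v$ is odd under time reversal.

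Split the sum over $\varepsilon$ into ranges in which all signs are fixed. If all the $y_{ij}$ of the pairs carrying $\mathbf q$ grow in the same direction, a finite range is the difference of two sums extended to infinity in that direction. For example,
$$
T\sum_{0<\varepsilon<\omega_\nu}\phi(\varepsilon)=T\sum_{\varepsilon>0}[\phi(\varepsilon)-\phi(\varepsilon+\omega_\nu)],\tag{7}
$$
with any polynomial part of $\phi$ summed directly. For $\phi=\varepsilon,\ 1,\ 1/\varepsilon,\ 1/\varepsilon^2$ this sum equals, respectively,
$$
\frac{\omega_\nu^2}{4\pi},\qquad\frac{\omega_\nu}{2\pi},\qquad\frac{\omega_\nu}{8T}+O(\omega_\nu^2),\qquad O(\omega_\nu).\tag{8}
$$

In the extended sums each such $y_{ij}$ equals $2\pi T(2n+1)\pm\Omega_k$ plus a multiple of $\omega_\nu$, with $n\ge0$. After continuation, each branch of the loop is therefore analytic near $q=\omega=0$ for $|\operatorname{Im}\Omega|<2\pi T$. The only range not covered is the anomalous MT range $\varepsilon_1<0<\varepsilon_2$, $\varepsilon_4<0<\varepsilon_3$, where $y_{13}$ and $y_{24}$ grow in opposite directions. We treat it separately below.

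For the terms of Eq. (2) with one propagator, the sum over $k\ne0$ can be written as integrals along the lines $\operatorname{Im}\Omega=\pm\pi T$ and $\pm(\pi T+\omega_\nu)$. After continuation in $\omega_\nu$, the propagator is needed only at $|\operatorname{Im}\Omega|=\pi T$, where it is regular at $t=0$. Hence only $k=0$ can give a singularity in these terms.

We begin with the DOS diagrams at $q=\Omega_k=0$. The resolvent identity gives $G_1^2G_3=\partial_{z_1}[(G_1-G_3)/(z_1-z_3)]$, so
$$
V\equiv\langle vG_2vG_1^2G_3\rangle=\frac{\partial}{\partial z_1}\,\frac{\Psi_{12}-\Psi_{23}}{z_1-z_3}+V_0 .
$$
The derivative is taken at fixed $z_2$ and $z_3$. The remainder $V_0$ does not depend on $z_2$. Since $w(\omega_\nu)+w(-\omega_\nu)=2z_1$, it adds only a constant to $X^{\rm DOS}$.

For $\varepsilon>0$ and $\varepsilon_2=\varepsilon\pm\omega_\nu$, Eq. (4) gives
$$
V-V_0=\begin{cases}
-\dfrac{\pi}{4\varepsilon^2}\,s\big(\pm\tfrac i2\omega_\nu,\;2\varepsilon\pm\omega_\nu\big),&\varepsilon_2>0,\\[3mm]
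\pi\Big[\dfrac{s}{4\varepsilon^2}-\dfrac{is_1}{4\varepsilon}-\dfrac{\partial_ys}{2\varepsilon}\Big]_{Z=w,\ y=\omega_\nu},&\varepsilon_2<0 .
\end{cases}
$$
Negative $\varepsilon$ give the complex conjugate of $wV$. We shift $\varepsilon\to\varepsilon+\omega_\nu$ in the terms with $\varepsilon_2=\varepsilon-\omega_\nu>0$ and obtain
$$
\begin{aligned}
X^{\rm DOS}=\text{const}&+\frac{\pi e\,\omega_\nu}4\,T\sum_{\varepsilon>0}(2\varepsilon+\omega_\nu)\,s_1(2\varepsilon+\omega_\nu)\Big[\frac1{\varepsilon^2}-\frac1{(\varepsilon+\omega_\nu)^2}\Big]\\
&+\frac{\pi e}4\,T\!\!\sum_{0<\varepsilon<\omega_\nu}\!\Big[\frac{\omega_\nu(2\varepsilon-\omega_\nu)}{\varepsilon^2}\,s_1(\omega_\nu)+\frac{2(2\varepsilon-\omega_\nu)^2}{\varepsilon}\,s_1'(\omega_\nu)\Big].
\end{aligned}\tag{9}
$$
The first term after the constant is plainly $O(\omega_\nu^2)$, and so is the second by Eq. (8). The coefficient of $\omega_\nu$ in the static box therefore vanishes at $q=0$, and it is $O(q^2)$ by analyticity. As $q^2P(q,0)$ is bounded, *the DOS contribution to $\beta$ stays finite at $T_c$.*

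Since this contradicts Ref. [3], we check it with the averaged Green's functions $\bar G$ used there. Take $\rho$ and $\tau$ constant and $\rho\overline{v_x^2}=c(\xi)=c_0+c_1\xi$. The sums $\Sigma_{1,2,3}$ of Ref. [3] are the contributions to $-(8/\pi c_1)\sum_{\varepsilon>0,\pm}\operatorname{Re}(wV)$.

Put $\tilde\varepsilon=\varepsilon+1/2\tau$. Diagrams 5 and 6 of that paper have $V=(\tilde\varepsilon/\varepsilon)^2\int d\xi\,c\,\bar G_1^2\bar G_2\bar G_3$. They reproduce its values $\Sigma_1^R=i\omega/4T^2$ and $\Sigma_2^R=-2i\omega\tau/\pi T$. Diagrams 7 and 8 have one more impurity line and are nonzero only for $\varepsilon_2=\varepsilon-\omega_\nu<0$:
$$
V=\frac{(\tilde\varepsilon/\varepsilon)^2}{2\pi\tau}\int d\xi\,c\,\bar G_1^2\bar G_2\int d\xi'\,\bar G_1^2\bar G_3
=-\frac{\pi\,[c_0-ic_1(\omega_\nu-\varepsilon+1/2\tau)]}{2\tau\varepsilon^2(\omega_\nu+1/\tau)^2}.
$$
It follows that
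$$
\Sigma_3=\sum_{0<\varepsilon<\omega_\nu}\frac{(2\varepsilon-\omega_\nu)[1+2\tau(\omega_\nu-\varepsilon)]}{(1+\omega_\nu\tau)^2\,\varepsilon^2},\qquad
\Sigma_3^R=-\frac{i\omega}{4T^2}+\frac{2i\omega\tau}{\pi T}.\tag{10}
$$
Reference [3] has $\Sigma_3^R=-i\omega/2T^2$ instead. With Eq. (10) the three sums cancel for every $\tau$.

We turn to the MT diagrams. By cyclicity, their trace in Eq. (3) is invariant under $(z_1,z_2,z_3,z_4,\mathbf q)\to(z_4,z_3,z_2,z_1,-\mathbf q)$. This substitution only relabels the sum over $\varepsilon$ and the integral over $\mathbf q$. We may therefore replace
$$
w\ \to\ \tfrac14(z_1+z_2+z_3+z_4)=\tfrac i2\Omega_k .\tag{11}
$$
The MT term of $Q$ is thus exactly that of the conductivity, weighted by $i\Omega_k/2e$. Static fluctuations drop out, but dynamic ones do not.

At $q=0$ the resolvent identity gives
$$
\langle G_2vG_1G_3vG_4\rangle=\frac{\Psi_{12}+\Psi_{34}-\Psi_{14}-\Psi_{23}}{(z_1-z_3)(z_2-z_4)} .
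$$
In the anomalous range this equals $2\pi s(i\Omega_k/2,\omega_\nu)/(y_{13}y_{24})$. The two poles are the Cooperons. At small $q$ each $y$ is replaced by $y+\Gamma$, where $\Gamma=Dq^2+1/\tau_\varphi$ and $D$ is taken at the energy $i\Omega_k/2$. The dephasing time $\tau_\varphi$ serves, as usual, only as a cutoff.

The anomalous range exists for $|\Omega_k|<\omega_\nu$. For $\Omega_k>0$ we convert the sum over $\varepsilon$ into an integral along the edges of the range. Continuing to real $\Omega$ and $\omega\to0$ gives
$$
X^R=-\frac{ie\Omega s}2\int dE\,\frac{\tanh\frac{2E+\Omega}{4T}-\tanh\frac{2E-\Omega}{4T}}{\Gamma^2+4E^2}
\ \simeq\ -\frac{i\pi e\,\Omega s}{2\Gamma}\tanh\frac\Omega{4T},\tag{12}
$$
where $s=s(\Omega/2,0)$ and the last form holds as $\Gamma\to0$. The branch for $\Omega_k<0$ is $X^A=(X^R)^*$.

At arbitrary $q$ the kernel $s/(\Gamma^2+4E^2)$ is replaced by another function of $E$ and $q$. That function depends on $\Omega$ only through the shift $\mu\to\mu+\Omega/2$, which we keep to first order. Hence $X^R$ is analytic for $|\operatorname{Im}\Omega|<2\pi T$, and the argument following Eq. (8) applies to the anomalous range too. Together with Eq. (11), it shows that *the whole MT contribution is regular at $T_c$.*

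To first order in $\omega$, the sum over $|\Omega_k|<\omega_\nu$ is
$$
\frac{\omega}{4\pi i}\int d\Omega\,(P^RX^R+P^AX^A)\,\partial_\Omega\coth\frac{\Omega}{2T}.
$$
Its part that is singular in $\Gamma$ gives
$$
\beta^{\rm MT}=\frac e{8T^2}\int(d\mathbf q)\int d\Omega\;\frac{\Omega\tanh(\Omega/4T)}{\sinh^2(\Omega/2T)}\;\frac{s}{\Gamma}\,\operatorname{Im}P^R .\tag{13}
$$
Without the weight $\Omega/2eT$ this is Larkin's formula for the MT conductivity [12].

In 2D the small-$q$ integral of $s/\Gamma$ is $[\rho(\Omega/2)/2\pi]\ln(\tau_\varphi/\tau_*)$, where $\tau_*=\max(\tau,1/T)$. The factor $\rho(\Omega/2)$ cancels against Eq. (5). The term of order zero in $\varsigma$ is odd in $\Omega$ and drops out. In the first-order term we put $\Omega=4Tu$ and use $\operatorname{Im}\mathcal L=-(\pi/2)\tanh u$. For any $T>T_c$ this gives
$$
\beta^{\rm MT}=-e\varsigma T\,m(t)\ln\frac{\tau_\varphi}{\tau_*},\qquad
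m(t)=\int_{-\infty}^\infty\frac{u^2\,du}{\cosh^4u}\,\frac{\operatorname{Re}\mathcal L(4Tu)}{|\mathcal L(4Tu)|^4}.\tag{14}
$$
Since $\operatorname{Re}\mathcal L\ge t$, the function $m$ is strictly positive. As $t\to0$ it tends to a finite limit, equal to $4/\pi^2$ from the region $u\sim t$ plus the convergent integral at $t=0$. For $t\gg1$ it behaves as $(\pi^2-6)/9t^3$.

It remains to calculate the AL diagram. At $\omega_\nu=0$ we have $\langle G_1vG_1(G_3)_{\mathbf q}\rangle=\partial_{q_x}\langle G_1(G_3)_{\mathbf q}\rangle$, which is symmetric in $z_1$ and $z_3$. Therefore, for every $\mathbf q$,
$$
B_e=2e\,\partial_{q_x}\Pi,\qquad B_h=i\Omega_k\,\partial_{q_x}\Pi\qquad(\omega_\nu=0).\tag{15}
$$
This is the relation of Refs. [6,7]. It does not determine $B_h$ for $-\omega_\nu<\Omega_k<0$, or its dependence on $\omega_\nu$, and both are needed.

To first order in $q$ we use $(G_3)_{\mathbf q}=G_3-G_3(\mathbf{qv})G_3$ and the resolvent identity:
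$$
\langle G_2vG_1(G_3)_{\mathbf q}\rangle=q_x\,\frac{\Psi_{12}-\Psi_{13}-\Psi_{23}}{(\varepsilon_1-\varepsilon_3)(\varepsilon_2-\varepsilon_3)}.\tag{16}
$$
At zero bosonic frequencies this gives $B_e=-4e\rho\eta q_x$, with
$$
\rho\eta=\frac{\pi T}2\sum_{\varepsilon>0}\frac{s_0(2\varepsilon)}{\varepsilon^2}.\tag{17}
$$
The disorder will enter through the ratio $\Lambda=\gamma D/\eta$ of the diffusion constants of the electrons and of the order parameter. By Eq. (17),
$$
\frac1\Lambda=\frac8{\pi^2}\sum_{n\ge0}\frac{s_0\big(2\pi T(2n+1)\big)}{(2n+1)^2\,s_0(0)} .\tag{18}
$$

At $\Omega_k=0$ the denominator in Eq. (16) is $2\varepsilon(2\varepsilon+\omega_\nu)$, and its second factor cancels against $w$. The term with $\Psi_{13}$ is then odd in $\varepsilon$ and drops out. The terms with $\Psi_{23}$ and $\Psi_{12}$ give, respectively, the two sums in
$$
\begin{aligned}
B_h&=-\frac{i\pi q_x}2\Big[T\sum_{\varepsilon>0}\frac{\omega_\nu\,s(\frac i2\omega_\nu,\,2\varepsilon+\omega_\nu)}{\varepsilon(\varepsilon+\omega_\nu)}
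+T\!\!\sum_{0<\varepsilon<\omega_\nu}\!\!\frac{s(\frac i2\omega_\nu-i\varepsilon,\,\omega_\nu)}{\varepsilon}\Big]\\
&=-q_x\omega_\nu\Big[i\rho\eta(1+\Lambda)+\frac{s_1(0)}4\Big]+O(\omega_\nu^2).
\end{aligned}\tag{19}
$$
The last step uses Eqs. (8) and (17). Reversing the signs of all frequencies shows that the value at $\Omega_k=-\omega_\nu$ is the complex conjugate.

The block has three analytic branches: $RR$ for $\Omega_k\ge0$, $RA$ for $-\omega_\nu\le\Omega_k\le0$, and $AA$ for $\Omega_k\le-\omega_\nu$. Equations (15) and (19) give its values on both boundary rays of each sector, and so fix the linear terms of every branch:
$$
B_h=-q_x\Big\{i\rho\eta\big[\Omega_k+\Omega_{k+\nu}+\Lambda\big(|\Omega_{k+\nu}|-|\Omega_k|\big)\big]+\frac{s_1(0)}4\,\omega_\nu\Big\}.\tag{20}
$$
TDGL theory omits the terms with $\Lambda$ and $s_1$. For $\Lambda=1$ and $s_1=0$, the ratio $B_h/B_e$ agrees with the low-frequency limit of Eqs. (8) and (9) of Ref. [8].

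We now continue $i\Omega_k\to\Omega-\omega/2$ and $i\Omega_{k+\nu}\to\Omega+\omega/2$:
$$
\begin{aligned}
B_h^{RR,AA}&=-\rho\eta q_x(2\Omega\pm\Lambda\omega)+\tfrac i4q_xs_1(0)\,\omega,\\
B_h^{RA}&=-2\rho\eta q_x(1+\Lambda)\,\Omega+\tfrac i4q_xs_1(0)\,\omega .
\end{aligned}
$$
Let $F=B_eB_hPP$. Integrating along the two cuts and expanding in $\omega$ gives
$$
\beta^{\rm AL}=-\int(d\mathbf q)\int\frac{d\Omega}{4\pi T}\Big[\coth\frac\Omega{2T}\;\partial_\omega(F^{RR}-F^{AA})+\Big(F^{RA}-\frac{F^{RR}+F^{AA}}2\Big)\partial_\Omega\coth\frac\Omega{2T}\Big]_{\omega=0}.\tag{21}
$$

The singular region is $\gamma\Omega\sim\eta q^2\sim t$. The leading terms of the frequency integral there are of order $q^2/a_q^2$. Every correction to $B_e$, to Eqs. (6) and (20), or to $\coth(\Omega/2T)\simeq2T/\Omega$ carries at least one more power of $t$, and gives a bounded contribution. The only possible exception would be a static term of order $q^3$ in $B_h$, and Eq. (15) excludes it.

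Using $|p|^2-\operatorname{Re}p^2=2(\operatorname{Im}p)^2$, we are left with
$$
\beta^{\rm AL}=\frac{2e\eta}\pi\int(d\mathbf q)\,q_x^2\int\frac{d\Omega}\Omega\Big[4\eta(1+\Lambda)(\operatorname{Im}p)^2-\frac{s_1(0)}{2\rho}\operatorname{Im}p^2\Big].\tag{22}
$$
The frequency integrals are
$$
\int\frac{d\Omega}\Omega(\operatorname{Im}p)^2=-\frac{\pi\varsigma}{2\gamma a_q^2},\qquad\int\frac{d\Omega}\Omega\operatorname{Im}p^2=\frac\pi{a_q^2}.
$$
Integration by parts replaces $2\eta q_x^2/a_q^2$ by $1/a_q$, up to a regular term. Inserting $\varsigma$ from Eq. (5) and $s_1(0)=2\partial_\mu(\rho D)$, we obtain
$$
\beta^{\rm AL}=eD\Big[\frac{\partial\ln(T_c/D)}{\partial\mu}+\frac1\Lambda\,\frac{\partial\ln(\rho T_c)}{\partial\mu}\Big]I,\qquad I=\int\frac{(d\mathbf q)}{t+\eta q^2}.\tag{23}
$$

In 2D, $I=\ln(1/t)/4\pi\eta$. Adding Eq. (14), we arrive at the complete singular correction:
$$
\boxed{\;\delta\beta=\frac{2eT}{\pi^2}\Big[\Lambda\,\frac{\partial\ln(T_c/D)}{\partial\mu}+\frac{\partial\ln(\rho T_c)}{\partial\mu}\Big]\ln\frac1t
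+\frac{eT}2\,m(t)\,\frac{\partial\ln(\rho T_c)}{\partial\mu}\,\ln\frac{\tau_\varphi}{\tau_*}\;}\tag{24}
$$
The omitted terms stay bounded as $t\to0$ and $\tau_\varphi\to\infty$ at fixed $T\tau$.

For weakly coupled layers with spacing $d_0$ and anisotropy parameter $r\ll1$, the quantity $r\sin^2(q_zd_0/2)$ is added to $a_q$ and counts as $\eta q^2$ in the estimates above. Equation (23) then holds for in-plane transport with
$$
I=\frac1{2\pi\eta d_0}\ln\frac2{\sqrt t+\sqrt{t+r}} .
$$

The block (20) also determines the transverse coefficient of a film in a weak perpendicular field $H$, for which no asymmetry is needed. We count $b=4|e|H\eta$ as a quantity of order $t$. To leading order, gauge invariance replaces $\mathbf q$ in the blocks by $-i\nabla-2e\mathbf A$. The only new term of the same order in $B_h$ would be a static one proportional to $\mathbf H\times\mathbf q$, which time reversal forbids.

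The DOS and MT boxes acquire an antisymmetric part only through a factor $H$ or two further gradients, with no further singular Cooperon. In the anomalous MT range the frequency in the heat vertex compensates the factor $1/\Gamma$. These diagrams therefore give at most $H$ times logarithms.

In the AL diagram $a_q$ becomes $a_n=t+b(n+\frac12)$, with $|e|H/\pi$ states per unit area in each level. The factor $q_x^2PP$ becomes
$$
\pm i|e|H(n+1)\,\big[P_n(\Omega_{k+\nu})P_{n+1}(\Omega_k)-P_{n+1}(\Omega_{k+\nu})P_n(\Omega_k)\big].
$$
Now $F^{RR}$ and $F^{AA}$ vanish at $\omega=0$. Their $\omega$-derivatives contain a factor $\Omega$ that removes the pole of the cotangent, so to leading order they integrate to zero by analyticity. Only $F^{RA}$ remains in Eq. (21). Since
$$
\int\frac{d\Omega}{\Omega}\operatorname{Im}(p_np_{n+1}^*)=\frac{\pi b}{a_na_{n+1}(a_n+a_{n+1})},
$$
the Kubo part of the transverse coefficient, in the sign convention of Refs. [6,8], is
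$$
\tilde\beta_{xy}=\frac{|e|}{2\pi}(1+\Lambda)\sum_{n\ge0}\frac{(n+1)\,b^3}{a_na_{n+1}(a_n+a_{n+1})}\ \simeq\ (1+\Lambda)\frac{e^2H\eta}{2\pi t}\qquad(b\ll t).\tag{25}
$$
The transport coefficient is obtained by adding the magnetization term [13], which is $M/T=-e^2H\eta/3\pi t$ [6,8]. Thus
$$
\beta_{xy}=(1+3\Lambda)\,\frac{e^2H\eta}{6\pi t}=\frac{e^2H}{t}\Big(\frac\eta{6\pi}+\frac D{16T}\Big).\tag{26}
$$

**3.** To compare with earlier results, take the Drude form $s_0(y)=2\rho D/(1+y\tau)$. Equation (18) then gives $\Lambda=1$ for $T\tau\ll1$ and $\Lambda=2\pi^3T\tau/7\zeta(3)\approx7.4\,T\tau$ for $T\tau\gg1$. The coefficient of $\ln(1/t)$ in Eq. (24) becomes
$$
\frac{2eT}{\pi^2}\,\frac{\partial}{\partial\mu}\ln\frac{\rho T_c^2}{D}\quad(T\tau\ll1),\qquad\qquad
\frac{4\pi eT^2\tau}{7\zeta(3)}\,\frac{\partial}{\partial\mu}\ln\frac{T_c}{D}\quad(T\tau\gg1).\tag{27}
$$
The $1/T\tau$ enhancement found in Ref. [3] for dirty samples does not occur. A term proportional to $T\tau$ does appear in clean samples, but it comes from the AL diagram and has a different coefficient. Its sign relative to $\beta_0$ is not universal, since it depends on whether $T_c$ or $D$ changes faster with doping.

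Setting $\Lambda=0$ formally in Eqs. (24) and (26) recovers the $\ln(1/t)$ and $1/t$ terms of TDGL theory [6]. For $\Lambda=1$, Eq. (26) is four times the TDGL value, as found in Ref. [8]. In the clean limit the ratio is about $22\,T\tau$. The fluctuation Nernst signal is therefore not determined by the coherence length alone.

The main features have a simple interpretation, which also provides independent checks. The logarithm in the DOS and MT diagrams measures the term of order $|\Delta|^2$ in $\beta$ for a uniform static gap. The kinetic theory of that state [14] gives
$$
\frac{\beta}{\beta_0}=\frac3{2\pi^2}\int_{\Delta/T}^\infty\frac{x^2\,dx}{\cosh^2(x/2)}=1-O(\Delta^3/T^3).
$$
There is no quadratic term, in agreement with Eq. (9).

The term with $\Lambda$ in Eq. (20) describes the drag of electrons by decaying pairs. By the golden rule, a wave of the order parameter with amplitude $\Delta$, momentum $\mathbf q$ and frequency $\Omega$ produces electron pairs at the net rate $2\gamma\rho\Omega|\Delta|^2$. In a clean metal the two electrons have velocities $\pm\mathbf v$ and energies $(\Omega\pm\mathbf{vq})/2$. Their electric currents cancel, while their heat currents add up to $\mathbf v(\mathbf{vq})$ and persist for a time $\tau$.

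The resulting heat current is $2\gamma D\rho\,\Omega\mathbf q|\Delta|^2$. This is $\Lambda$ times the TDGL heat current $2\rho\eta\,\Omega\mathbf q|\Delta|^2$, exactly the excess found in $B_h^{RA}$. The other term beyond TDGL theory contributes $-es_1(0)I/2\rho$ to $\beta$. This equals $\beta_0$ times the ratio of the fluctuation entropy $-I$ to the normal-state entropy $2\pi^2\rho T/3$.

Experiments usually measure the Seebeck coefficient $S=\beta/\sigma$. Its relative correction is $\delta\beta/\beta_0-\delta\sigma/\sigma$, and the paraconductivity, proportional to $1/t$, dominates as $t\to0$. The conclusion of Ref. [3] that first-order fluctuations produce no divergent peak in $|S|$ therefore stands.

Equation (24) should be tested on the product $S\sigma$. Gated films are suitable, because the dependence of $T_c$ and of the normal conductivity on carrier density can be measured in the same sample. Such a comparison must allow for the bounded background, which depends on $T\tau$ and which we have not calculated. Our derivation relies on $s$-wave pairing and does not cover a $d$-wave order parameter.
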